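\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{f_{\mathrm{hom}}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convergence rates for second order phase transition energies]{Optimal convergence rates in the stochastic homogenization of second order phase transition energies}
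\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantify the stochastic homogenization of anisotropic second order phase transition energies whose first order term may be negative. The medium is a finite range function of independent random variables. No convexity, no continuity of the integrand and no comparison principle are assumed. We prove that the cell formula on a cube of side $r$ approximates the effective surface tension, uniformly in the direction, with an error of order $r^{-1/2}$ in every dimension $n\ge4$ and of order $(\log r/r)^{1/2}$ for $n=3$. An example shows that the exponent $1/2$ is optimal for every $n\ge 3$. In the plane we obtain the order $r^{-1/3}$. We also prove an algebraic rate for the minimum values of forced problems. The proof sorts independent copies of an optimal interface and transplants the result into a single typical medium.
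\end{abstract}

\maketitle

\section{Introduction}

The theorem of {\sc Modica and Mortola} \cite{MM,Modica} replaces a diffuse interface energy by a multiple of the perimeter, and it gives the surface tension by an explicit formula. Such a formula is lost in the second order models of {\sc Fonseca and Mantegazza} \cite{FM}, {\sc Chermisi, Dal Maso, Fonseca and Leoni} \cite{CDFL} and {\sc Cicalese, Spadaro and Zeppieri} \cite{CSZ}. It is also lost in periodic and random media \cite{ABC,Marziani,Morfe}. The two features were combined by {\sc Donnarumma} \cite{Don}, who considered
\begin{equation}\label{energy}
\cE_\eps[\omega](u,A)=\frac1\eps\int_A f\Big(\omega,\frac x\eps,u,\eps\nabla u,\eps^2\nabla^2u\Big)\dd x
\end{equation}
for stationary integrands lying between multiples of $W(u)-q|\xi|^2+|\zeta|^2$ and $W(u)+q|\xi|^2+|\zeta|^2$, where $W$ is a double well potential. It is shown in \cite{Don} that these functionals $\Gamma$-converge almost surely to a surface energy with density
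\begin{equation}\label{cell}
\fh(\nu)=\lim_{r\to\infty}\frac1{r^{n-1}}\inf_u\int_{Q^\nu_r(0)}f(\omega,x,u,\nabla u,\nabla^2u)\dd x ,
\end{equation}
where $u$ equals a planar transition with normal $\nu$ near the boundary of the cube.

Since \eqref{cell} is the only access to the effective model, one would like to know how large $r$ has to be. The error consists of a random fluctuation and of a \emph{systematic error}, which is the difference between the expectation and the limit. For uniformly convex bulk energies both are controlled by the theory of {\sc Armstrong and Smart} \cite{AS}. For surface energies the available results concern the fluctuation. We refer to {\sc Bach and Ruf} \cite{BR} for partitions, and to \cite{DG,RT} for the minimal cuts introduced by {\sc Kesten} \cite{Kesten}. Subadditivity gives only the sign of the systematic error. Its size is left open in \cite{BR}, where it is observed that the method of {\sc Alexander} \cite{Alexander} is suited to interfaces only in the plane, in which they are paths. We know of no published rate for the systematic error of these models in dimension $n\geq3$. The recent works \cite{MW} and \cite{FI} treat different questions, namely heterogeneities much finer than the interface and forced geometric motions.

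The functionals \eqref{energy} present a further obstacle. The theory of interfaces in heterogeneous media relies heavily on the fact that the maximum and the minimum of two competitors have no more total energy than the competitors themselves. For instance, this is behind the plane-like minimizers of {\sc Caffarelli and de la Llave} \cite{CL} and {\sc Valdinoci} \cite{Valdinoci}. For second order energies the maximum and the minimum are not even admissible.

In this paper we determine the optimal exponent in \eqref{cell} for $n\ge3$. Let
\begin{equation}\label{rate}
\vartheta(r):=\begin{cases}r^{-1/3}&\text{if }n=2,\\ r^{-1/2}(\log r)^{1/2}&\text{if }n=3,\\ r^{-1/2}&\text{if }n\ge4.\end{cases}
\end{equation}
We consider media which are finite range functions of independent variables, and we add one mild condition on the shape of $W$ near its wells. Theorem \ref{main} states that the error in \eqref{cell} is $O(\vartheta(r))$, uniformly in $\nu$ and with Gaussian tails. Theorem \ref{optimal} exhibits, for every $n\ge3$, an admissible integrand for which the error is at least $\frac12r^{-1/2}$. Theorem \ref{gamma} is a quantitative form of the $\Gamma$-convergence result itself: minimum values converge at a rate $\eps^\alpha$. We do not know whether the logarithm is needed for $n=3$, and we do not claim that the exponent $1/3$ for $n=2$ or the exponent $\alpha$ is optimal.

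Let us describe the proof. The systematic error is the price of keeping an interface close to a plane. We add to the energy $\lambda$ times the volume between the interface and the plane, and call $\gamma(\lambda)$ the resulting surface tension. The error on a cube of side $r$ is controlled by $\gamma(C/r)-\gamma(0)$. The central estimate is that, for a fixed large $M$,
\begin{equation}\label{introkey}
\gamma(M\lambda)+\gamma(\lambda/M)\le2\gamma(\lambda)+C\vartheta(1/\lambda).
\end{equation}
Thus the bounded nondecreasing function $\gamma$ is almost concave in $\log\lambda$, which forces it to be almost constant.

To prove \eqref{introkey} we take $K$ independent copies of an optimal interface, each in its own medium. We shift them at random, by a distance of order $h$ in the direction $\nu$, and we reconnect them in increasing order. Sorting is not free. However, because of the shifts the copies meet only on a fraction $1/h$ of their area, and this replaces the missing comparison principle. The sorted interfaces in the middle are much flatter than the original one, just as the median of a sample is more concentrated than a single observation. They can therefore afford the larger penalty $M\lambda$.

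The sorted interfaces live in a patchwork of $K$ media. The patchwork is selected by the minimizers and is not typical. Our main tool, Proposition \ref{patchwork}, states that replacing an arbitrarily selected dyadic patchwork by a typical medium costs at most $Ct^{(n-1)/2}$ for each cube of side $t$ in the dyadic tree. Per unit area this adds up to $\sum_t t^{-(n-1)/2}\min\{1,t/h\}$ over dyadic $t$, which explains why $n=3$ is the borderline case in \eqref{rate}.

Several ingredients have well-known relatives. The ordering of translates is the basic device of \cite{CL}. Random shifts are used to spread out a minimizer in \cite{BKS} and, together with a penalization, in \cite{DG}. The sharpening of distributions under sorting is akin to polarization \cite{Arikan}, and penalized dyadic trees are familiar in statistics \cite{Donoho}. Our density estimates follow the scheme of \cite{CC}, and the fluctuation bound is a standard use of the inequality of {\sc Talagrand} \cite{Talagrand}. The example rests on a competition between corners and boundary layers of the kind studied in \cite{KM}.

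The paper is organized as follows. Section \ref{sec:not} fixes the notation and Section \ref{sec:main} contains the assumptions and the results. Section \ref{sec:almost} collects estimates for almost minimizers, and Section \ref{sec:sort} contains the sorting construction. Theorems \ref{main} and \ref{optimal} are proved in Section \ref{sec:rate}, and Theorem \ref{gamma} in Section \ref{sec:gamma}. The density estimates are proved in Appendix \ref{app}.

\section{Notation}\label{sec:not}

Throughout, $n\ge2$ and $d:=10\sqrt n$. Vectors and matrices carry the Euclidean norm. For $\nu\in\mathbb S^{n-1}$ we fix, as in \cite{Don}, an orthogonal matrix $R_\nu$ with $R_\nu e_n=\nu$, and we take $R_{e_n}=\mathrm{Id}$. We set $Q^\nu_r(x):=x+R_\nu(-\frac r2,\frac r2)^n$. When $\nu$ is fixed we write $R_\nu^{-1}x=(x',x_\nu)\in\R^{n-1}\times\R$, so that $x_\nu=x\cdot\nu$. We fix $\eta\in C^2(\R)$ with $\eta(t)=\pm1$ for $\pm t\ge\frac12$, and we put $u^\nu_x(y):=\eta((y-x)\cdot\nu)$. We also use the following notation.

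\begin{enumerate}
\item[(a)] The \emph{cell} of $z\in\Z^n$ is $\square_z:=z+[0,1)^n$, and $\lfloor x\rfloor:=z$ for $x\in\square_z$. As a domain of integration, a set $\Gamma\subset\Z^n$ stands for the union of its cells. The \emph{shadow} $\sh(\Gamma)$ is the $\mathcal H^{n-1}$ measure of the orthogonal projection of this union onto $\nu^\perp$.
\item[(b)] $B_k(z):=\{y\in\Z^n:|y-z|_\infty\le k\}$. A \emph{lattice cube} of side $t$ is a translate in $\Z^n$ of $\{0,\dots,t-1\}^n$. For $\Gamma\subset\Z^n$, $\partial\Gamma$ is the set of $z$ such that $B_1(z)$ meets both $\Gamma$ and $\Z^n\setminus\Gamma$.
\item[(c)] The \emph{phase} of $u$ in $\square_z$ is $s_z(u):=1$ if $\int_{\square_z}u\ge0$, and $s_z(u):=-1$ otherwise.
\item[(d)] For an open set $O$, $\cS(\bar u,O)$ is the set of $u\in W^{2,2}_{\rm loc}(\R^n)$ such that $u-\bar u$ has compact support in $O$.
\end{enumerate}

\section{Setting of the problem and main results}\label{sec:main}

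\subsection{Setting in random environments and preliminary results}
Let $W\colon\R\to[0,\infty)$ satisfy, for some $c_0\ge1$,
\begin{enumerate}
\item[$(W_1)$] $W$ is continuous;
\item[$(W_2)$] $W^{-1}(0)=\{-1,1\}$;
\item[$(W_3)$] $W(s)\ge(|s|-1)^2$ for all $s$;
\item[$(W_4)$] $W(s)\le c_0W(t)+c_0$ if $|s|\le|t|$;
\item[$(W_5)$] $W(s)\le c_0\big(W(a)+W(b)+|a-b|^2\big)$ if $a\le s\le b$.
\end{enumerate}
The first four conditions are those of \cite{CDFL,Don}. Up to the value of $c_0$, they imply $(W_5)$ unless $a$ and $b$ are close to the same well. Hence $(W_5)$ is automatic if $W$ is at most quadratic near the wells, or if it is monotone on either side of each well in a neighborhood of it. An example is $W(s)=(1-s^2)^2$.

Put
\[
\cM(u,A):=\int_AW(u)+|\nabla u|^2+|\nabla^2u|^2\dd x,\qquad \cM_z(u):=\cM(u,\square_z).
\]
We use the interpolation inequality \cite[Proposition 3.9]{CDFL} in the form of \cite[Theorem 3.1]{Don}. It provides $q^*>0$ such that $q'\int_A|\nabla u|^2\le\int_AW(u)+|\nabla^2u|^2$ for all $q'<q^*/n$, all rectangles $A$ with sides of length at least $1$, and all $u\in W^{2,2}(A)$.

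Fix $0<q<q^*/n$ and $0<c_1\le c_2$. As in \cite{Don}, let $\mathcal F$ be the class of Borel functions $f\colon\R^n\times\R\times\R^n\times\R^{n\times n}\to\R$ with
\[
c_1\big(W(u)-q|\xi|^2+|\zeta|^2\big)\le f(x,u,\xi,\zeta)\le c_2\big(W(u)+q|\xi|^2+|\zeta|^2\big).
\]

Let $S$ be a Polish space and $\Omega:=S^{\Z^n}$. Let $\P$ be the completed product of copies of a Borel probability measure on $S$, and let $(\tau_z\omega)_y:=\omega_{y+z}$. A \emph{finite range random density} is a Borel function $f(\omega,x,u,\xi,\zeta)$ such that, for some integer $\rho\ge1$,
\begin{enumerate}
\item[$(F_1)$] (growth) $f(\omega,\cdot)\in\mathcal F$ for all $\omega$;
\item[$(F_2)$] (stationarity) $f(\tau_z\omega,x,\cdot)=f(\omega,x+z,\cdot)$ for all $\omega$, $x$ and $z\in\Z^n$;
\item[$(F_3)$] (locality) for $x\in\square_z$, $f(\omega,x,\cdot)$ depends on $\omega$ only through $(\omega_y)_{y\in B_\rho(z)}$.
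\end{enumerate}
This covers random checkerboards, Poisson inclusions of bounded size and $\Z^n$-periodic media. Unless otherwise indicated, the constants $c,C>0$ depend only on $n,W,c_1,c_2,q,\eta$ and $\rho$.

We define $\cE_\eps$ by \eqref{energy}, write $\cE:=\cE_1$, and omit $\omega$ when it is clear from the context. The constants $\pm1$ have zero energy. The interpolation inequality with some $q'>q$ gives
\begin{equation}\label{comp}
|\cE(u,A)|\le C\cM(u,A)\ \text{ for every Borel set }A,\qquad \cE(u,A)\ge c\,\cM(u,A)
\end{equation}
where the second bound holds if $A$ is a union of cells or a cube of side at least $1$. In particular, every cell has nonnegative energy. The cell problem is
\[
m_{\cE[\omega]}(u^\nu_x,Q^\nu_r(x)):=\inf\big\{\cE[\omega](u,Q^\nu_r(x)):u\in\cS(u^\nu_x,Q^\nu_r(x))\big\}.
\]
The shifts are ergodic. By \cite[Theorems 3.10 and 3.11, Remark 3.5]{Don}, the limit \eqref{cell} exists almost surely and in expectation, and it is deterministic. Moreover, on bounded $C^1$ domains $\cE_\eps$ $\Gamma$-converges almost surely to
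\[
\cE_{\rm hom}(u,A)=\int_{J_u\cap A}\fh(\nu_u)\dd\mathcal H^{n-1},\qquad u\in BV(A;\{-1,1\}),
\]
where $\nu_u$ points towards $\{u=1\}$, and $c\le\fh\le C$. We extend $\fh$ to $\R^n$ by positive $1$-homogeneity. Since $\Gamma$-limits are lower semicontinuous, this extension is convex \cite[Section 5.3]{AFP}. Convexity is used only in Section \ref{sec:gamma}.

\subsection{Rates of convergence}
Recall the function $\vartheta$ from \eqref{rate}.

\begin{theorem}[Rate for the cell formula]\label{main}
Let $f$ be a finite range random density. For all $\nu\in\mathbb S^{n-1}$, $x\in\R^n$ and $r\ge2$,
\begin{equation}\label{systematic}
-\frac Cr\le\frac{\E\, m_{\cE}(u^\nu_x,Q^\nu_r(x))}{r^{n-1}}-\fh(\nu)\le C\vartheta(r).
\end{equation}
Moreover, for all $t\ge0$,
\begin{equation}\label{tails}
\P\Big(\Big|\frac{m_{\cE}(u^\nu_x,Q^\nu_r(x))}{r^{n-1}}-\fh(\nu)\Big|>C\vartheta(r)+t\,r^{-\frac{n-1}2}\Big)\le Ce^{-t^2/C}.
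\end{equation}
\end{theorem}

\begin{theorem}[Optimality]\label{optimal}
Let $n\ge3$, $W(s)=(1-s^2)^2$ and $0<q<q^*/n$. For suitable $c_1,c_2$ there is a continuous $f\in\mathcal F$, independent of $x$ and convex in $\zeta$, such that
\[
\frac{m_\cE(u^{e_n}_0,Q^{e_n}_r(0))}{r^{n-1}}-\fh(e_n)\ge\frac1{2\sqrt r}\qquad\text{for all }r\ge2 .
\]
\end{theorem}

Given $g\in L^\infty(\R^n)$ with compact support, let
\[
J_\eps[\omega]:=\inf_u\Big\{\cE_\eps[\omega](u,\R^n)+\int gu\dd x\Big\},\qquad J_{\rm hom}:=\inf_u\Big\{\cE_{\rm hom}(u,\R^n)+\int gu\dd x\Big\}.
\]
The infima are over $u\in W^{2,2}_{\rm loc}(\R^n)$ and $u\in BV_{\rm loc}(\R^n;\{-1,1\})$ respectively, with $u=-1$ outside a compact set.

\begin{theorem}[Rate for minimum values]\label{gamma}
There is $\alpha=\alpha(n)>0$ such that, for every finite range random density, every $g$ as above, and all $\eps\in(0,1)$ and $t\ge0$,
\[
\P\big(|J_\eps-J_{\rm hom}|>C\eps^\alpha+t\,\eps^{\frac{n-1}2}\big)\le Ce^{-t^2/C}.
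\]
Here $C$ also depends on $\|g\|_\infty$ and on the support of $g$.
\end{theorem}

\section{Estimates for almost minimizers}\label{sec:almost}

\subsection{A fundamental estimate on the lattice}
Let $a_z$ be the mean of $u$ on $\square_z$. The Poincar\'e inequality and $(W_3)$ give
\[
|a_z-s_z(u)|=\big||a_z|-1\big|\le\||u|-1\|_{L^2(\square_z)}+\|u-a_z\|_{L^2(\square_z)}\le C\cM_z(u)^{1/2}.
\]
If $\square_y$ and $\square_z$ share a face, we also have $|a_y-a_z|^2\le C(\cM_y(u)+\cM_z(u))$. Therefore
\begin{gather}
\|u-s_z(u)\|^2_{L^2(\square_z)}\le C\cM_z(u),\label{close}\\
\cM_y(u)+\cM_z(u)\ge c\quad\text{if }|y-z|=1\text{ and }s_y(u)\ne s_z(u).\label{peierls}
\end{gather}
In particular $\cM(u,B_1(z))\ge c$ unless the phase of $u$ is constant on $B_1(z)$.

Fix $0\le\varphi\in C_c^\infty((-1,2)^n)$ whose translates $\varphi_y:=\varphi(\cdot-y)$, $y\in\Z^n$, add up to $1$.

\begin{lemma}[Gluing]\label{glue}
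Let $w^y\in W^{2,2}_{\rm loc}(\R^n)$ for $y\in\Z^n$, and let $w:=\sum_y\varphi_yw^y$. If $w^y=w^z$ for all $y\in B_1(z)$, then $w=w^z$ on $\square_z$. For every $z$,
\[
\cM_z(w)+\one\{s_z(w)\ne s_z(w^z)\}\le C\sum_{y\in B_1(z)}\big(\cM_z(w^y)+\one\{s_z(w^y)\ne s_z(w^z)\}\big).
\]
\end{lemma}

\begin{proof}
On $\square_z$ we have $w=w^z+\sum_{y\in B_1(z)}\varphi_y(w^y-w^z)$. By \eqref{close}, the right-hand side of the claim controls $\|w^y-s_z(w^z)\|^2_{W^{2,2}(\square_z)}$ for all $y\in B_1(z)$. Hence it controls $\|w-s_z(w^z)\|^2_{W^{2,2}(\square_z)}$. This quantity bounds the derivative terms in $\cM_z(w)$, and it is at least $1$ if $s_z(w)\neq s_z(w^z)$. Finally, $w$ lies between the minimum and the maximum of the $w^y$, $y\in B_1(z)$, so $(W_5)$ bounds $\int_{\square_z}W(w)$.
\end{proof}

For $\Gamma\subset\Z^n$ we denote by $[u,v]_\Gamma$ the function $w$ obtained from $w^y=u$ for $y\in\Gamma$ and $w^y=v$ otherwise. It equals $u$ on $\Gamma\setminus\partial\Gamma$ and $v$ outside $\Gamma\cup\partial\Gamma$. For $z\in\partial\Gamma$,
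\begin{multline}\label{two}
\cM_z(w)+\one\{s_z(w)\ne s_z(u)\}+\one\{s_z(w)\ne s_z(v)\}\\ \le C\big(\cM_z(u)+\cM_z(v)+\one\{s_z(u)\ne s_z(v)\}\big).
\end{multline}

\subsection{Density estimates and fluctuations}
We consider minimum values of the form
\begin{equation}\label{X}
X(\omega):=\inf_{u\in\cS(\bar u,O)}\Big\{\cE[\omega](u,O)+\sum_zg_z\one\{s_z(u)\ne s_z(\bar u)\}\Big\}
\end{equation}
in the following two cases, each of which has a length scale $r\ge1$.
\begin{enumerate}
\item[(I)] $O=Q^\nu_r(x)$, $\bar u=u^\nu_x$, and $g_z=\lambda\in[0,1]$ for all $z$. We then write $X=X_\lambda(x,r)$. In particular $X_0(x,r)=m_\cE(u_x^\nu,Q_r^\nu(x))$.
\item[(II)] $O$ is any open set, $\bar u=-1$, $|g_z|\le\lambda:=C_g/r$, and $g_z=0$ for $|z|>C_gr$. In this case all constants may depend on $C_g$.
\end{enumerate}
An \emph{almost minimizer} is a competitor which attains \eqref{X} up to an error at most $1$. Testing with $\bar u$ and using \eqref{comp}, we find that $|X|\le Cr^{n-1}$ and that almost minimizers satisfy $\cM(u,O)\le Cr^{n-1}$.

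The functional in \eqref{X} is jointly Borel in $(\omega,u)$, and $\cS(\bar u,O)$ is a Borel subset of a Polish space. Thus $X$ is universally measurable, and by the Jankov--von Neumann theorem almost minimizers can be selected in a universally measurable way \cite{Kechris}. We do so without further comment.

\begin{lemma}[Density estimates]\label{density}
Let $u$ be an almost minimizer in case {\rm(I)} or {\rm(II)}, let $z\in\Z^n$, and let $k\ge1$ be an integer.
\begin{enumerate}
\item[(i)] $\cM(u,B_k(z))\le Ck^{n-1}$.
\item[(ii)] For every $L\ge1$ there is $A=A(L)$ with the following property. If the cells of $B_{3k}(z)$ lie in $O$, if $\lambda k\le L$, and if $\cM(u,B_k(z))\ge A$, then $\cM(u,B_{3k}(z))\ge k^{n-1}/A$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{app}.

\begin{definition}
A bounded universally measurable function $X$ of finitely many coordinates of $\omega$ is \emph{$V$-stable} if, for all $\omega,\omega'\in\Omega$ and every lattice cube $T$ of side $t$,
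\[
\sum_{z\in T}\big(X(\omega^{(z)})-X(\omega)\big)_+^2\le Vt^{n-1}.
\]
Here $\omega^{(z)}$ is obtained from $\omega$ by replacing $\omega_z$ with $\omega'_z$.
\end{definition}

Stability is preserved, with the same $V$, if we add a constant or freeze some coordinates. It is also preserved under finite minima, as one sees by using the function which attains the minimum at $\omega$.

\begin{lemma}\label{fluct}
The functions $X_\lambda(x,r)$ are $C$-stable. In both cases {\rm(I)} and {\rm(II)},
\[
\P\big(|X-\E X|>t\,r^{\frac{n-1}2}\big)\le Ce^{-t^2/C}\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Let $u$ attain $X(\omega)$ up to $\delta\in(0,1]$, and let $b_z:=C\cM(u,O\cap B_\rho(z))$. By $(F_3)$ and \eqref{comp},
\[
X(\omega')\le X(\omega)+\delta+\sum_zb_z\one\{\omega'_z\ne\omega_z\}\qquad\text{for all }\omega'.
\]
Lemma \ref{density}(i) gives $b_z\le C$, and hence $\sum_{z\in T}b_z^2\le Ct^{n-1}$ for every lattice cube $T$ of side $t$. Letting $\delta\to0$ proves stability.

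We also have $\sum_zb_z^2\le C\cM(u,O)\le Cr^{n-1}$. If $O$ is bounded, the convex distance inequality \cite[Theorem 4.1.1]{Talagrand} therefore gives
\[
\P(X\le a)\,\P(X\ge a+1+t)\le\exp(-ct^2/r^{n-1})\qquad\text{for all }a\in\R,\ t\geq0.
\]
This is Gaussian concentration about a median, and hence about the mean. An unbounded $O$ in case (II) is exhausted by bounded open sets, along which the minimum values decrease to $X$.
\end{proof}

\section{Sorting independent interfaces}\label{sec:sort}

\subsection{Patchworks of independent media}
Let $T_0$ be a lattice cube whose side is a power of $2$, and let $K\ge1$. A \emph{labelled tree} $\cT$ on $T_0$ is obtained as follows. Starting from $T_0$, we repeatedly divide cubes of side at least $2$ into $2^n$ equal lattice cubes. Then we assign a label in $\{1,\dots,K\}$ to each undivided cube. All the cubes which occur are called \emph{nodes}, and the undivided ones are called \emph{leaves}. We set
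\[
|\cT|:=\sum_{\text{nodes }T}(\text{side of }T)^{\frac{n-1}2}.
\]
Let $\iota(z)$ be the label of the leaf containing $z$, and let $\iota(z):=1$ outside $T_0$. Given $\omega^1,\dots,\omega^K\in\Omega$, the \emph{patchwork} $\omega^\cT$ is defined by $\omega^\cT_z:=\omega^{\iota(z)}_z$.

\begin{proposition}[Patchwork inequality]\label{patchwork}
Let $X$ be $V$-stable and let $\omega^1,\dots,\omega^K$ be independent with law $\P$. Then
\[
\E\min_\cT\Big\{X(\omega^\cT)+\sqrt{(K+1)V}\,|\cT|\Big\}\ge\E X .
\]
\end{proposition}

\begin{proof}
Write $b:=\sqrt{(K+1)V}$. We argue by induction on the side $t$ of $T_0$. Conditioning on the variables outside $T_0$, we may assume that $X$ depends only on the coordinates in $T_0$.

Suppose first that $t\ge2$, and let $T_1,\dots,T_{2^n}$ be the cubes into which $T_0$ is divided. For $0\le k\le2^n$ let $Y^{(k)}$ be the minimum of $X(\hat\omega)+b\sum_{i\le k}|\cT_i|$ over labelled trees $\cT_1,\dots,\cT_k$ on $T_1,\dots,T_k$. Here $\hat\omega=\omega^{\cT_i}$ on $T_i$ for $i\le k$, and $\hat\omega=\omega^1$ on the remaining cubes. Freeze all the variables outside $T_k$. The minimum over $\cT_1,\dots,\cT_{k-1}$ is then a $V$-stable function of the medium placed in $T_k$. The induction hypothesis gives $\E Y^{(k)}\ge\E Y^{(k-1)}$. Since $Y^{(0)}=X(\omega^1)$, the variable $Y_0:=Y^{(2^n)}$ satisfies $\E Y_0\ge\E X$.

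Put $Y_i:=X(\omega^i)$ for $1\le i\le K$. The minimum in the statement equals
\[
bt^{\frac{n-1}2}+\min\{Y_0,Y_1,\dots,Y_K\},
\]
where $Y_0$ is omitted if $t=1$. Each $Y_i$ is a finite minimum of functions of the form $X(\omega^\cT)+\text{const}$. It is therefore a $V$-stable function of the independent vectors $(\omega_z^1,\dots,\omega_z^K)$, $z\in T_0$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives $\operatorname{Var}Y_i\le Vt^{n-1}$. Hence
\[
\E\min_iY_i\ge\min_i\E Y_i-\Big(\sum_i\operatorname{Var}Y_i\Big)^{1/2}\ge\E X-bt^{\frac{n-1}2}.\qedhere
\]
\end{proof}

\subsection{The sorted interfaces}
A \emph{random configuration} is a pair $(\omega,u)$ of random variables, on some probability space, such that $\omega$ has law $\P$ and $u\in W^{2,2}_{\rm loc}(\R^n)$.

\begin{definition}
Let $\ell\ge\rho$ be an integer, $2\le h\le\ell$ and $A\ge1$. A random configuration is \emph{$(A,h)$-regular on $B_\ell(z_0)$} if
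\begin{enumerate}
\item[$(R_1)$] almost surely $\cM(u,B_k(z))\le Ak^{n-1}$ for all $z$ and all $k\ge1$;
\item[$(R_2)$] almost surely, for $z\in B_{8\ell}(z_0)$ and $1\le k\le8(\rho+1)\ell$, the inequality $\cM(u,B_k(z))\ge A$ implies $\cM(u,B_{3k}(z))\ge k^{n-1}/A$;
\item[$(R_3)$] $\E\cM_z(u)\le A/h$ for all $z$.
\end{enumerate}
\end{definition}

For $p\in[0,1]$ let $P_j(p)$ be the probability that a binomial variable with parameters $K$ and $p$ is at least $j$. Note that $\sum_{j=1}^KP_j(p)=Kp$ and $|P_j'|\le K$. Let
\[
\beta(h):=h^{-1/2}\ \text{ if }n=2,\qquad\beta(h):=h^{-1}\log h\ \text{ if }n=3,\qquad\beta(h):=h^{-1}\ \text{ if }n\ge4 .
\]

\begin{proposition}[Sorting]\label{sorting}
Let $(\omega,u)$ be $(A,h)$-regular on $B:=B_\ell(z_0)$, let $p_z:=\P(s_z(u)=1)$, and let $K\ge1$. There are random variables $\tilde\omega\in\Omega$ and $v^1,\dots,v^K\in W^{2,2}_{\rm loc}(\R^n)$ such that, with $\Err:=C(A)K^4\beta(h)\ell^{n-1}$,
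\begin{gather}
\sum_{j=1}^K\E\,\cE[\tilde\omega](v^j,\Gamma)\le K\,\E\,\cE[\omega](u,\Gamma)+\Err\qquad\text{for all }\Gamma\subset B,\label{sa}\\
\sum_{j=1}^K\sum_{z\in B}\big|\P(s_z(v^j)=1)-P_j(p_z)\big|\le\Err,\label{sb}\\
\E X(\tilde\omega)\ge\E X(\omega)-\Err\qquad\text{for every }X\text{ of type {\rm(I)}}.\label{sc}
\end{gather}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $A$. Let $(\omega^i,u^i)$, $1\le i\le K$, be independent copies of $(\omega,u)$.

\emph{Step 1: The tree.} Choose a lattice cube $T_0\supset B_{2\ell}(z_0)$ whose side is a power of $2$ not exceeding $8\ell$. For each dyadic subcube $T$, of side $t$, fix $z_T\in T$ and put $\hat T:=B_{(\rho+1)t}(z_T)$. Then $\hat T\supset B_{\rho+1}(y)$ for all $y\in T$. We say that the copy $i$ is \emph{active} in $T$ if $\cM(u^i,\hat T)\ge A$.

Starting from $T_0$, we divide a cube whenever its side is at least $2$ and at least two copies are active in it. A leaf with exactly one active copy is labelled by that copy, and the other leaves are labelled $1$. This defines a random tree $\cT$, and we set $\tilde\omega:=\omega^\cT$. By construction, and by $(R_1)$ for leaves of side $1$,
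\begin{equation}\label{leaf}
\cM(u^i,\hat T)\le C\quad\text{if $T$ is a leaf whose label is not $i$}.
\end{equation}

Let $\pi_T$ be the probability that a given copy is active in $T$. By $(R_2)$,
\[
\pi_T\le Ct^{1-n}\,\E\cM(u,B_{3(\rho+1)t}(z_T)).
\]
Thus $(R_3)$ gives $\pi_T\le C\min\{1,t/h\}$. For fixed $t$ the cubes on the right have bounded overlap and lie in $B_{C\ell}(z_0)$. So $(R_1)$ gives $\sum_T\pi_T\le C(\ell/t)^{n-1}$, the sum being over the cubes of side $t$. By independence, $T$ is divided with probability at most $K^2\pi_T^2$. Summing over dyadic $t$ and using $h\le\ell$, we obtain
\begin{equation}\label{size}
\E|\cT|\le C\ell^{\frac{n-1}2}+CK^2\ell^{n-1}\sum_tt^{-\frac{n-1}2}\min\{1,t/h\}\le CK^2\beta(h)\ell^{n-1}.
\end{equation}
Now \eqref{sc} follows from Lemma \ref{fluct} and Proposition \ref{patchwork}.

\emph{Step 2: The functions.} For $y\in\Z^n$ let $N_y:=\#\{i\ne\iota(y):s_y(u^i)=1\}$, and set
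\[
w^{j,y}:=\begin{cases}1&\text{if }j\le N_y,\\ u^{\iota(y)}&\text{if }j=N_y+1,\\-1&\text{if }j>N_y+1,\end{cases}\qquad\qquad v^j:=\sum_y\varphi_yw^{j,y}.
\]
Let $\sigma^j_y:=1$ if at least $j$ of the phases $s_y(u^1),\dots,s_y(u^K)$ equal $1$, and $\sigma^j_y:=-1$ otherwise. Then $s_y(w^{j,y})=\sigma^j_y$ and $\P(\sigma_y^j=1)=P_j(p_y)$.

We call $z\in B$ \emph{good} if $\iota$ is constant on $B_\rho(z)$ and, for every $i\ne\iota(z)$, the phase of $u^i$ is constant on $B_1(z)$. If $z$ is good, then on $\square_z$ we have $v^j=w^{j,z}$ and $f(\tilde\omega,\cdot)=f(\omega^{\iota(z)},\cdot)$. Hence $s_z(v^j)=\sigma^j_z$ and
\begin{equation}\label{good}
\sum_j\cE[\tilde\omega](v^j,\square_z)=\cE[\omega^{\iota(z)}](u^{\iota(z)},\square_z)\le\sum_i\cE[\omega^i](u^i,\square_z).
\end{equation}

\emph{Step 3: The remaining cells.} For $z\in B$ let $a^i_z:=\cM(u^i,B_1(z))$. Let $b_z$ be the sum of $a^i_z$ over those $i$ for which $\iota(y)\ne i$ for some $y\in B_\rho(z)$. By \eqref{leaf},
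\begin{equation}\label{bsum}
\sum_{z\in B}b_z\le3^n\sum_{\text{leaves }T}\ \sum_{i\ne\iota(z_T)}\cM(u^i,\hat T)\le CK|\cT|.
\end{equation}
If $z$ is not good, then $\sum_{i=1}^Ka_z^i\le Cb_z$. Indeed, if $\iota$ is not constant on $B_\rho(z)$, every $i$ is counted in $b_z$. Otherwise only $i=\iota(z)$ is missing, and $a^{\iota(z)}_z\le A$ by $(R_1)$, while $b_z\ge c$ by \eqref{peierls}.

We now apply Lemma \ref{glue} to $v^j$ in such a cell. If the phases of all the $u^i$ are constant on $B_1(z)$, then $s_z(w^{j,y})=\sigma^j_y=\sigma^j_z$ for all $y\in B_1(z)$, so the indicator functions on the right-hand side of the lemma vanish. If not, then $\sum_ia^i_z\ge c$. In both cases
\[
\cM_z(v^j)+\one\{s_z(v^j)\ne\sigma^j_z\}\le C\sum_ia^i_z\le Cb_z .
\]
By \eqref{bsum} and \eqref{size}, the sum of the left-hand side over all $j$ and all $z\in B$ which are not good has expectation at most $CK^4\beta(h)\ell^{n-1}$. Together with Step 2 and \eqref{comp}, this proves \eqref{sa} and \eqref{sb}.
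\end{proof}

\section{Convergence of the cell formula}\label{sec:rate}

In this section $\nu$ is fixed. No constant depends on it.

\subsection{The penalized surface tension}
For $\lambda\in[0,1]$ let
\[
\gamma(\lambda):=\liminf_{R\to\infty}R^{1-n}\,\E X_\lambda(0,R).
\]
The function $\gamma$ is nondecreasing and bounded by $C$, and $\gamma(0)=\fh(\nu)$.

\begin{lemma}\label{tiling}
For all $x,y\in\R^n$, $r\ge d$ and $\lambda\in[0,1]$,
\begin{gather}
\gamma(\lambda)\le r^{1-n}\E X_\lambda(x,r)+C/r+C\lambda,\label{t1}\\
\E X_0(y,r+d)\le\E X_0(x,r)+Cr^{n-2}.\label{t2}
\end{gather}
Moreover, $\gamma(\lambda)\to\gamma(0)$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Let $N\in\mathbb N$ and $R:=N(r+d)$. Divide $Q_R^\nu(y)\cap(y+\nu^\perp)$ into $N^{n-1}$ cubes of side $r+d$. Choose points $x_i\in x+\Z^n$ within distance $\sqrt n$ of their centers. Given $u_i\in\cS(u^\nu_{x_i},Q^\nu_r(x_i))$, put
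\[
w:=u_y^\nu+\sum_i\psi_i(u_i-u^\nu_y),
\]
where $\psi_i$ is a cut-off function between $Q^\nu_r(x_i)$ and $Q^\nu_{r+2}(x_i)$ with $\|\psi_i\|_{C^2}\le C$. Outside the cubes $Q_r^\nu(x_i)$ the function $w$ is bounded in $C^2$, and it equals $u^\nu_y=\pm1$ except in a slab of width $C$ around $y+\nu^\perp$. Testing with $w$ and using stationarity, we get
\[
\E X_\lambda(y,R)\le N^{n-1}\big(\E X_\lambda(x,r)+Cr^{n-2}+C\lambda r^{n-1}\big).
\]
Letting $N\to\infty$ with $y=0$ gives \eqref{t1}, and $N=1$ gives \eqref{t2}. Finally, $X_\lambda(0,r)\le X_0(0,r)+C\lambda r^n$. Inserting this in \eqref{t1}, and letting first $\lambda\to0$ and then $r\to\infty$, proves the last claim.
\end{proof}

Next we show how to impose planar boundary values on a random function whose statistics depend essentially only on the height. For $r\ge d$ and $-r/8\le a<b\le r/8$ let
\begin{align*}
\Lambda&:=\{z\in\Z^n:|z'|_\infty\le r/2,\ |z_\nu|\le r/4\},\\
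\Lambda_{a,b}&:=\{z\in\Z^n:|z'|_\infty\le r/2-3\sqrt n,\ a\le z_\nu\le b\}.
\end{align*}
The set $\partial\Lambda_{a,b}$ is contained in $\Lambda$. It consists of a \emph{lateral part}, whose shadow is at most $Cr^{n-2}$, and of two \emph{horizontal parts}. The latter have at most $Cr^{n-1}$ points, and on them $|z_\nu-a|\le\sqrt n$ or $|z_\nu-b|\le\sqrt n$.

Let $\delta\ge1/r$. We say that a $\delta$-Lipschitz function $P\colon\R\to[0,1]$ is a \emph{$\delta$-profile} of a random function $v$ if, for all $a,b$ as above,
\begin{equation}\label{profile}
\sum_{z\in\Lambda}\big|\P(s_z(v)=1)-P(z_\nu)\big|\le\delta r^{n-1},\qquad\E\cM(v,\partial\Lambda_{a,b})\le\delta r^{n-1}.
\end{equation}
We measure the width of a profile in two ways:
\[
I(P):=\int_\R|P-\one_{(0,\infty)}|,\qquad G(P):=\int_\R P(1-P)\le I(P).
\]

\begin{lemma}[Cutting]\label{cutting}
There is a constant $C_*\ge1$ with the following property. Let $\tilde\omega\in\Omega$ and $v\in W^{2,2}_{\rm loc}(\R^n)$ be random, with arbitrary joint law. Let $P$ be a $\delta$-profile of $v$ and let $\mu\in[0,1]$. Then there is a deterministic $t\in\R$ such that
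\[
\frac{\E X_\mu(t\nu,r)(\tilde\omega)}{r^{n-1}}\le\frac{\E\,\cE[\tilde\omega](v,\Lambda)}{r^{n-1}}+C_*\Big(\mu G(P)+\frac{I(P)}r+(1+\mu r)\delta\Big).
\]
\end{lemma}

\begin{proof}
All energies are computed in the medium $\tilde\omega$. Since $X_\mu\le Cr^{n-1}$, we may assume that $\delta$ and $I(P)/r$ are smaller than any prescribed constant.

\emph{Step 1: Cutting at given heights.} Let $a+d\le t\le b-d$ and $D:=\int_a^b|P-\one_{(t,\infty)}|$. We claim that
\begin{multline}\label{cut}
r^{1-n}\E X_\mu(t\nu,r)(\tilde\omega)\le r^{1-n}\E\,\cE(v,\Lambda_{a,b})+C'\big(P(a)+1-P(b)\big)\\+C'(\mu+1/r)(D+\delta r).
\end{multline}
Let $\bar u:=u^\nu_{t\nu}$ and $w:=[v,\bar u]_{\Lambda_{a,b}}$, which belongs to $\cS(\bar u,Q^\nu_r(t\nu))$. Put $\pi_z:=\P(s_z(v)\ne s_z(\bar u))$. The part of the transition layer of $\bar u$ which lies in $Q^\nu_r(t\nu)$ but not in $\Lambda_{a,b}\setminus\partial\Lambda_{a,b}$ has volume at most $Cr^{n-2}\le C\delta r^{n-1}$. Hence \eqref{comp}, \eqref{two} and \eqref{profile} give
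\[
\E X_\mu(t\nu,r)(\tilde\omega)\le\E\,\cE(v,\Lambda_{a,b})+C\delta r^{n-1}+C\sum_{z\in\partial\Lambda_{a,b}}\pi_z+\mu\sum_{z\in\Lambda_{a,b}}\pi_z .
\]
On the lower and the upper horizontal part, $\bar u$ equals $-1$ and $1$ respectively. By \eqref{profile}, the sum of $\pi_z$ over these parts is at most $Cr^{n-1}(P(a)+1-P(b)+\delta)$. For $x\in\square_z$ we have
\[
\pi_z\le|P(x_\nu)-\one_{(t,\infty)}(x_\nu)|+C\delta+\one\{|x_\nu-t|\le d\}+|\P(s_z(v)=1)-P(z_\nu)|.
\]
Integrating in $x$ gives $\sum_{z\in\Gamma}\pi_z\le\sh(\Gamma)(D+C\delta r)+\delta r^{n-1}$ for every $\Gamma\subset\Lambda_{a,b}\cup\partial\Lambda_{a,b}$. We apply this to the lateral part and to $\Lambda_{a,b}$, and obtain \eqref{cut}.

\emph{Step 2: A second transition costs energy.} Suppose that $P(b)\ge\frac34$ and $P(\bar b)\le\frac12$ for some $-r/8\le b<\bar b\le r/8$. We claim that
\begin{equation}\label{second}
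\E\,\cE(v,\{z\in\Lambda:z_\nu>b\})\ge c'r^{n-1}.
\end{equation}
Let $\chi(x):=\P(s_{\lfloor x\rfloor}(v)=1)$ and $O:=\{|x'|_\infty<r/4,\ b+\sqrt n<x_\nu<\bar b\}$. Note that $\bar b-b\ge1/(4\delta)$. By \eqref{profile}, the means of $\chi$ over the lowest and the highest layer of $O$ of thickness $1$ differ by at least $\frac14-C\delta\ge\frac18$. So the total variation of $\chi$ in $O$ is at least $cr^{n-1}$. The cells which meet $O$ belong to the set in \eqref{second}, so the claim follows from \eqref{peierls} and \eqref{comp}.

\emph{Step 3: Choice of the heights.} Let $\theta:=\min\{\frac14,c'/C'\}$. Choose $a\in[-\frac r8,-\frac r{16}]$ and $b_0\in[\frac r{16},\frac r8]$ with
\[
P(a)+1-P(b_0)\le16I(P)/r<\theta .
\]
Let $b_1$ be the first point of $[a,b_0]$ at which $P=1-\theta$, and let $t:=b_1-d$. Since $\delta$ is small, $t\ge a+d$ and $P\ge\frac12$ on $[t,b_1]$.

If $P>\frac12$ on $[b_1,b_0]$, we take $b:=b_0$. Otherwise we take $b:=b_1$; in this case \eqref{second} applies and $C'(1-P(b))=C'\theta\le c'$. In both cases the first two terms on the right of \eqref{cut} add up to at most $r^{1-n}\E\,\cE(v,\Lambda)+16C'I(P)/r$. Moreover, $P\le1-\theta$ on $[a,t]$ and $P\ge\frac12$ on $[t,b]$. Hence $D\le G(P)/\theta$, and the lemma follows.
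\end{proof}

The next lemma provides the configuration which we shall sort.

\begin{lemma}[Random translation]\label{translate}
Let $0<\lambda\le1$, $L\geq1$, $\max\{d,\rho\}\le r\le L/\lambda$ and $2\le h\le r$, and put $\ell:=\lceil nr\rceil$. There is a random configuration $(\omega,u)$ which is $(A,h)$-regular on $B_\ell(0)$, with $A=A(L)$, and which has a $(C/h)$-profile $p$ such that
\begin{equation}\label{budget}
r^{1-n}\E\,\cE[\omega](u,\Lambda)+\lambda I(p)\le\gamma(\lambda)+C(\lambda h+1/r).
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be large, taken from a sequence which realizes the lower limit defining $\gamma(\lambda)$, and let $R':=R-\sqrt R$. Let $\bar\omega$ have law $\P$, and let $U$ be an almost minimizer for $X_\lambda(0,R)(\bar\omega)$. Let $\Gamma_R$ be the set of cells which meet $Q_R^\nu(0)$, and put
\[
\mathsf e:=\frac{\E\,\cE[\bar\omega](U,\Gamma_R)}{(R')^{n-1}},\qquad H:=\frac{\E\,\#\{z:s_z(U)\ne s_z(u_0^\nu)\}}{(R')^{n-1}}.
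\]
Since $U=u_0^\nu$ outside the cube, $\cE(U,\Gamma_R)\le\cE(U,Q^\nu_R(0))+CR^{n-2}$. Thus $\mathsf e+\lambda H\le\gamma(\lambda)+\lambda$ for large $R$.

Let $Y$ be independent of $\bar\omega$ and uniformly distributed in $\{|y'|_\infty<R'/2,\ |y_\nu|<h\}$. Set
\[
Z:=\lfloor Y\rfloor,\qquad\omega:=\tau_Z\bar\omega,\qquad u:=U(\cdot+Z).
\]
Then $\omega$ has law $\P$, and $\cE[\omega](u,\square_z)=\cE[\bar\omega](U,\square_{z+Z})$. For large $R$, properties $(R_1)$ and $(R_2)$ follow from Lemma \ref{density}. Each value of $Z$ has probability at most $Ch^{-1}R^{1-n}$, and $|Z|\le CR$. Hence Lemma \ref{density}(i) gives $\E\cM_z(u)\le C/h$, which is $(R_3)$.

For $\Gamma\subset B_\ell(0)$ and $y\in\Z^n$ we have $\P(Z\in y-\Gamma)\le\sh(\Gamma)(R')^{1-n}$, and $\Gamma+Z\subset\Gamma_R$. Since cells have nonnegative energy, it follows that
\begin{equation}\label{shadow}
\E\,\cE[\omega](u,\Gamma)\le\mathsf e\,\sh(\Gamma).
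\end{equation}
In particular $r^{1-n}\E\,\cE[\omega](u,\Lambda)\le\mathsf e+C/r$. Using \eqref{shadow} on the lateral part and the bound on $\E\cM_z(u)$ on the horizontal parts, we also get $\E\cM(u,\partial\Lambda_{a,b})\le Cr^{n-1}/h$.

Finally, let $\chi(x):=\P(s_{\lfloor x\rfloor}(U)=1)$ and $p(t):=\E\chi(t\nu+Y)$. For $z\in\Lambda$, the probability $\P(s_z(u)=1)=\E\chi(z+Y)$ differs from $p(z_\nu)$ by at most $Cr/R$. The function $p$ is the convolution of the horizontal average of $\chi$ over $\{|y'|_\infty<R'/2\}$ with the uniform density on $(-h,h)$. It is therefore $\frac1h$-Lipschitz, and $I(p)\le H+Ch$. Taking $R$ large enough completes the proof.
\end{proof}

\subsection{Almost concavity and proof of Theorem \ref{main}}

\begin{proposition}\label{concave}
There are constants $M\ge2$ and $C$ such that, for $0<\lambda\le1/M$ and $2\le h\le1/\lambda$,
\[
\gamma(M\lambda)+\gamma(\lambda/M)\le2\gamma(\lambda)+C\big(\lambda h+\beta(h)\big).
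\]
\end{proposition}

\begin{proof}
Let $M:=3C_*$ and $L:=\max\{3C_*,d,\rho\}$. Let $K$ be a multiple of $4$ with $32M/\sqrt K\le1/(3C_*)$. These numbers are now fixed, and $C$ may depend on them. Put $r:=L/\lambda$. Take $(\omega,u)$ and $p$ from Lemma \ref{translate}, and then $\tilde\omega,v^1,\dots,v^K$ from Proposition \ref{sorting}. We have $\Lambda\subset B_\ell(0)$, $\Err\le C\beta(h)r^{n-1}$, and $1/r\le\lambda\le1/h\le C\beta(h)$. By \eqref{sa}, \eqref{sb} and \eqref{comp}, the function $P_j\circ p$ is a $C\beta(h)$-profile of $v^j$.

\emph{Step 1: Widths of the sorted interfaces.} Since $\sum_jP_j(p)=Kp$,
\begin{equation}\label{allj}
\sum_{j=1}^KG(P_j\circ p)\le\sum_{j=1}^KI(P_j\circ p)=KI(p).
\end{equation}
We call $j$ \emph{central} if $K/4<j\le3K/4$. We claim that, for $s\in[0,1]$,
\begin{equation}\label{binom}
\sum_{j\text{ central}}P_j(s)(1-P_j(s))\le32\sqrt K\min\{s,1-s\}.
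\end{equation}
Let $N,N'$ be independent binomial variables with parameters $K$ and $s$. The sum over all $j$ equals $\E(N-N')_+\le\sqrt K$. This proves \eqref{binom} for $\frac18\le s\le\frac78$. If $s<\frac18$ and $j$ is central, Chebyshev's inequality gives $P_j(s)\le\P(N-Ks\ge K/8)\le64s/K$. In the same way $1-P_j(s)\le64(1-s)/K$ if $s>\frac78$. Thus \eqref{binom} holds, and it implies
\begin{equation}\label{centralj}
\sum_{j\text{ central}}G(P_j\circ p)\le32\sqrt K\,I(p).
\end{equation}

\emph{Step 2: Conclusion.} Let $\mu_j:=M\lambda$ if $j$ is central, and $\mu_j:=\lambda/M$ otherwise. Note that $\mu_jr\le ML$. Let $t_j$ be given by Lemma \ref{cutting} for $v^j$ and $\mu_j$. We apply \eqref{t1} with $x=t_j\nu$, then \eqref{sc}, and then Lemma \ref{cutting}. This gives
\[
\gamma(\mu_j)\le\frac{\E\,\cE[\tilde\omega](v^j,\Lambda)}{r^{n-1}}+C_*\Big(\mu_jG(P_j\circ p)+\frac\lambda LI(P_j\circ p)\Big)+C\beta(h).
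\]
We average over $j$ and use \eqref{sa}, \eqref{allj} and \eqref{centralj}. Since half of the indices are central,
\[
\frac{\gamma(M\lambda)+\gamma(\lambda/M)}2\le\frac{\E\,\cE[\omega](u,\Lambda)}{r^{n-1}}+C_*\Big(\frac{32M}{\sqrt K}+\frac1M+\frac1L\Big)\lambda I(p)+C\beta(h).
\]
The factor in front of $\lambda I(p)$ is at most $1$, and we conclude by \eqref{budget}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: The rate for $\gamma$.} For small $\lambda$ choose $h=\lambda^{-2/3}$ if $n=2$, $h=(|\log\lambda|/\lambda)^{1/2}$ if $n=3$, and $h=\lambda^{-1/2}$ if $n\ge4$. Then Proposition \ref{concave} becomes \eqref{introkey}. For the increments $\Delta_k:=\gamma(M^{-k})-\gamma(M^{-k-1})$ it reads
\[
\Delta_{k-1}\le\Delta_k+C\vartheta(M^k)\qquad\text{for }k\ge C.
\]
Since $\gamma$ is bounded and monotone, $\Delta_k\to0$. Therefore $\Delta_k\le C\sum_{i>k}\vartheta(M^i)\le C\vartheta(M^k)$. We sum once more and use the continuity of $\gamma$ at $0$ from Lemma \ref{tiling}. By monotonicity we obtain
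\begin{equation}\label{gammarate}
\gamma(\lambda)\le\fh(\nu)+C\vartheta(1/\lambda)\qquad\text{for }0<\lambda\le\tfrac12 .
\end{equation}

\emph{Step 2: The cell formula.} We may assume that $r$ is large. The lower bound in \eqref{systematic} is \eqref{t1} with $\lambda=0$. For the upper bound, apply Lemma \ref{translate} with $\lambda=C_*/r$, $L=C_*$ and $h=\sqrt r$. Then apply Lemma \ref{cutting} to $(\omega,u)$ itself, with $\mu=0$. For some $t$ we obtain
\[
\frac{\E X_0(t\nu,r)}{r^{n-1}}\le\frac{\E\,\cE[\omega](u,\Lambda)}{r^{n-1}}+\lambda I(p)+\frac Ch\le\gamma(\lambda)+\frac C{\sqrt r}\le\fh(\nu)+C\vartheta(r).
\]
By \eqref{t2}, the same bound holds for the cube of side $r+d$ with an arbitrary center. This proves \eqref{systematic}, and \eqref{tails} follows from Lemma \ref{fluct}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let
\begin{multline*}
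f(u,\xi,\zeta):=W(u)+\xi_n^2+\big(|\xi|^2+|\zeta|^2-18W(u)\big)_+\\+|\eta'(u)\xi_2|+\big|\eta'(u)(\zeta_{nn}-\zeta_{11})+\eta''(u)(\xi_n^2-\xi_1^2)\big|.
\end{multline*}
This function is continuous, and it is convex in $\zeta$. Since $|\eta'|\le C\sqrt W$ and $|\eta''|\le C$, it is comparable to $W(u)+|\xi|^2+|\zeta|^2$. Hence $f\in\mathcal F$ for suitable $c_1,c_2$. Write $Q_r:=Q^{e_n}_r(0)$.

\emph{Step 1: $\fh(e_n)\le\frac83$.} Along the functions $\tanh(x_n\pm x_1+\text{const})$ the last three terms of $f$ vanish, and the integral of $f$ over each vertical line is $2\int_{-1}^1(1-s^2)\dd s=\frac83$. Choose a zigzag $\phi\in C^2([-\frac r2,\frac r2])$ with $|\phi|\le\sqrt r$ and $|\phi'|+|\phi''|\le C$, such that $\phi'=\pm1$ outside a union of at most $C\sqrt r$ unit intervals. The function $\tanh(x_n+\phi(x_1))$ has energy at most $\frac83r^{n-1}+Cr^{n-3/2}$ in $Q_r$. It approaches $\pm1$ exponentially, together with its first two derivatives, for $|x_n|>\sqrt r$. So joining it to $u_0^{e_n}$ in a unit layer along $\partial Q_r$ costs at most $Cr^{n-3/2}$. The claim follows as $r\to\infty$.

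\emph{Step 2: Lower bound.} Let $u\in\cS(u_0^{e_n},Q_r)$ have finite energy. Put $\delta:=r^{1-n}\cE(u,Q_r)-\frac83$ and $U:=\eta(u)\in W^{2,1}(Q_r)$. We have $W(u)+(\partial_nu)^2\ge2(1-u^2)\partial_nu$, and the right-hand side has integral $\frac83$ on almost every vertical line. By the chain rule,
\[
\int_{Q_r}|\partial_2U|+|\partial_{nn}U-\partial_{11}U|\dd x\le\delta r^{n-1}.
\]
Near $\partial Q_r$ we have $U=\eta(\eta(x_n))$. Let $\bar U(t)$ be the mean of $U$ on $Q_r\cap\{x_n=t\}$. The horizontal means of $\partial_{11}U$ vanish, so $\int|\bar U''|\le\delta$. Since $\bar U=\pm1$ near $\pm\frac r2$, it follows that $|\bar U'|\le\delta$ and $\delta\ge2/r$.

On the other hand, integration in $x_2$ from the boundary gives $\int|\bar U(t)-\eta(\eta(t))|\dd t\le r\delta$. For $\frac12<t<\frac1{2\delta}$ we have
\[
|\bar U(t)-1|+|\bar U(-t)+1|\ge2-2t\delta\ge1 .
\]
Hence $r\delta\ge\frac1{2\delta}-\frac12\ge\frac1{2\delta}-\frac{r\delta}4$. This yields $\delta^2\ge\frac2{5r}$, and the theorem follows from Step 1.
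\end{proof}

\section{Convergence of minimum values}\label{sec:gamma}

The cell formula gives an upper bound for $J_\eps$. For the lower bound we use Proposition \ref{sorting} again, now with many copies, so that the sorted interfaces follow the level sets of a smooth function.

\begin{proof}[Proof of Theorem \ref{gamma}]
\emph{Step 1: Reduction.} Let $R:=1/\eps$, which we may assume to be large. Put $\hat g(x):=\frac2Rg(x/R)$ and $g_z:=\int_{\square_z}\hat g$. By scaling,
\[
R^{n-1}\Big(J_\eps+\int g\Big)=\inf_{u\in\cS(-1,\R^n)}\Big\{\cE(u,\R^n)+\frac12\int\hat g\,(u+1)\Big\}.
\]
By \eqref{close}, replacing $u$ by its phase in the last integral changes it by at most
\[
CR^{\frac n2-1}\cM(u,\R^n)^{1/2}\le CR^{-1/2}\big(R^{n-1}+\cE(u,\R^n)\big).
\]
Hence this infimum differs by at most $CR^{n-3/2}$ from the value $X$ in \eqref{X}, in case (II) with $O=\R^n$ and scale $R$.

For $p\in BV(\R^n)$ let $\Phi(p):=\int\fh(Dp)+\int\hat gp$. The number $X_{\rm hom}:=R^{n-1}(J_{\rm hom}+\int g)$ is the infimum of $\Phi$ over indicator functions of bounded sets. By the coarea formula, $\Phi(p)\ge X_{\rm hom}$ for every compactly supported $p$ with values in $[0,1]$. In view of Lemma \ref{fluct}, it is enough to prove that
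\[
|\E X-X_{\rm hom}|\le C\kappa R^{n-1},\qquad\text{where }\kappa:=R^{-\alpha},
\]
for a small $\alpha=\alpha(n)$. We use the parameters
\[
h:=\kappa R,\qquad\ell:=\lfloor\kappa^{10}R\rfloor,\qquad r:=\kappa^3\ell,\qquad K:=\lceil\kappa^{-36}\rceil .
\]

Both bounds start from a function $\chi\colon\R^n\to[0,1]$ with $|D\chi|(\R^n)\le CR^{n-1}$ and $\int\chi\le CR^n$. Let $p:=\chi*\psi_h$, where $\psi_h$ is an even mollifier at scale $h$. Then
\begin{equation}\label{moll}
|\nabla p|\le\frac Ch,\qquad|\nabla^2p|\le\frac C{h^2},\qquad\int|\hat g|\big(|p-\chi|+|p-(p-\kappa)_+|\big)\le C\kappa R^{n-1}.
\end{equation}
Tile $\R^n$ by cubes $B=B_\ell(z_0)$, and let $\mathcal B$ be the family of those which meet $\{p>\kappa\}$. On these cubes $p\ge\kappa/2$, so their total volume is at most $CR^n/\kappa$. We can therefore afford an error $C\kappa^2\ell^n/R$ in each $B\in\mathcal B$. If $\alpha$ is small, this includes every term of size $C\kappa^{-C(n)}R^{n-3/2}$, and we call such terms \emph{negligible}.

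\emph{Step 2: Lower bound.} Let $U$ be an almost minimizer for $X(\bar\omega)$, and let $\chi(x):=\P(s_{\lfloor x\rfloor}(U)=1)$. The required bounds on $\chi$ follow from \eqref{peierls} and the isoperimetric inequality. Let $Y$ be independent of $\bar\omega$ with density $\psi_h$, and put $(\omega,u):=(\tau_{\lfloor Y\rfloor}\bar\omega,U(\cdot+\lfloor Y\rfloor))$. Then $\P(s_z(u)=1)=p(z)$. By Lemma \ref{density} we have $\E\cM_z(u)\le C/h\le C/\ell$, and $(\omega,u)$ is $(C,\ell)$-regular on every $B$. We claim that
\begin{equation}\label{local}
\E\,\cE[\omega](u,B)\ge|B|\,\fh(\nabla p(z_0))-C\kappa^2\ell^n/R\qquad\text{for }B=B_\ell(z_0).
\end{equation}
Summing over $\mathcal B$ and using \eqref{moll} then gives
\[
\E X\ge\Phi((p-\kappa)_+)-C\kappa R^{n-1}\ge X_{\rm hom}-C\kappa R^{n-1}.
\]

To prove \eqref{local}, we may assume that $b:=\nabla p(z_0)\ne0$. Let $\nu:=b/|b|$ and $\pi(x):=p(z_0)+b\cdot(x-z_0)$, so that $|p-\pi|\le C\kappa^{18}$ on $B$. We apply Proposition \ref{sorting} on $B$. The term $\Err\le CK^4\ell^{n-3/2}$ is negligible.

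Tile the plane $\Pi_j:=\{\pi=j/K\}$ by cubes $Q^\nu_r(x)$ with $x\in\Pi_j$, and let $N_j$ be the number of those contained in $B$. Up to a null set they cover $\Pi_j\cap B'$, where $B'$ is the cube concentric with $B$ whose side is shorter by $2\sqrt n\,r$. The function $t\mapsto\mathcal H^{n-1}(\{\pi=t\}\cap B')$ has integral $|b||B'|$ and is bounded by $C\ell^{n-1}$. It is unimodal by the Brunn--Minkowski inequality, and it vanishes outside $[-C\kappa^{18},1+C\kappa^{18}]$. Comparing its integral with a Riemann sum, we get
\begin{equation}\label{count}
\frac1K\sum_jN_jr^{n-1}\ge(1-C\kappa^3)|b||B|-C\kappa^{18}\ell^{n-1}.
\end{equation}

Let $\Gamma_x$ be the set of cells contained in one of these cubes $Q_r^\nu(x)$. The sets $\Gamma^i:=\Z^n\cap Q^\nu_{r-id}(x)$, $1\le i\le\kappa^3r/d$, have disjoint boundaries. We test the cell problem with $[v^j,u^\nu_x]_{\Gamma^i}$ and average over $i$. By \eqref{two},
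\begin{multline}\label{shell}
X_0(x,r)(\tilde\omega)\le\Big(1+\frac C{\kappa^3r}\Big)\cE[\tilde\omega](v^j,\Gamma_x)+C\kappa^3r^{n-1}\\+\frac C{\kappa^3r}\#\{z\in\Gamma_x:s_z(v^j)\ne s_z(u^\nu_x)\}.
\end{multline}
By \eqref{sc} and \eqref{systematic}, the left-hand side has expectation at least $(\fh(\nu)-C/r)r^{n-1}-\Err$.

If $z\in B$ and $N$ is binomial with parameters $K$ and $p(z)$, then
\[
\sum_j\big|P_j(p(z))-\one\{\pi(z)\ge j/K\}\big|\le\E|N-K\pi(z)|+1\le CK\kappa^{18}.
\]
For $x\in\Pi_j$, the phase $s_z(u^\nu_x)$ is the sign of $\pi(z)-j/K$, except in at most $C\ell^{n-1}$ cells of $B$. We sum \eqref{shell} over the cubes, average over $j$, and take expectations. By \eqref{sb}, the last term contributes at most $C\kappa^{15}\ell^n/r\le C\kappa^2\ell^n/R$, up to negligible terms. Using also \eqref{sa} and $\cE(u,B)\le C\ell^{n-1}$, we arrive at
\[
\E\,\cE[\omega](u,B)\ge\big(\fh(\nu)-C\kappa^3\big)\frac1K\sum_jN_jr^{n-1}-C\kappa^2\ell^n/R .
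\]
Since $|b|\le C/(\kappa R)$, this and \eqref{count} prove \eqref{local}.

\emph{Step 3: Upper bound.} Let $\chi$ be the indicator function of a bounded set with $\Phi(\chi)\le X_{\rm hom}+1$. It satisfies the bounds of Step 1 because $\fh\ge c$. Convexity gives $\int\fh(\nabla p)\le\int\fh(D\chi)$. Divide the cubes $B$ into simplices in the standard way, and let $\pi$ be the continuous piecewise affine interpolant of $p$. Then $|\nabla\pi-\nabla p|\le C\ell/h^2$, and $\{\pi>\kappa\}$ is covered by $\mathcal B$. By \eqref{moll},
\begin{equation}\label{interp}
\Phi((\pi-\kappa)_+)\le X_{\rm hom}+C\kappa R^{n-1}.
\end{equation}

For almost every $t\in(\kappa,1)$, the set $\{\pi=t\}$ meets each simplex in a subset of a plane, with normal $\nu=\nabla\pi/|\nabla\pi|$. Along each such plane we place cubes $Q_r^\nu(x)$ on a grid of spacing $r+d$, and we keep those whose $d$-neighborhood lies in the simplex. If $y\in\Z^n$ is within distance $2\sqrt n$ of a kept cube, let $w^y$ be an almost minimizer of its cell problem. Otherwise let $w^y$ be the constant $\operatorname{sign}(\pi(y)-t)$. Put $w_t:=\sum_y\varphi_yw^y\in\cS(-1,\R^n)$.

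In each kept cube, $w_t$ has expected energy at most $(\fh(\nu)+C\vartheta(r))r^{n-1}$ by Theorem \ref{main}. Outside the kept cubes, $w_t$ is bounded in $C^2$, and it equals $\operatorname{sign}(\pi-t)$ except within distance $C$ of $\{\pi=t\}$. The gaps between kept cubes contribute at most $Cr^{n-2}$ per cube. The remaining energy is located within distance $Cr$ of the faces of the simplices, in a set which does not depend on $t$ and has volume at most $C(r/\ell)R^n/\kappa=C\kappa^2R^n$. A given point is within distance $C$ of $\{\pi=t\}$ only for $t$ in a set of measure $C/h$. So this energy, integrated in $t$, is at most $C\kappa R^{n-1}$.

Likewise, the phase of $w_t$ differs from $\operatorname{sign}(\pi-t)$ only within distance $Cr$ of $\{\pi=t\}$. After integration in $t$, this changes the forcing term by at most $C\|\hat g\|_{L^1}r/h\le C\kappa R^{n-1}$. We test $X$ with $w_t$, integrate over $t\in(\kappa,1)$, and use the coarea formula. Since $\vartheta(r)\le\kappa$ for small $\alpha$,
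\[
(1-\kappa)\E X\le\Phi((\pi-\kappa)_+)+C\kappa R^{n-1}.
\]
Together with \eqref{interp} and $|X|\le CR^{n-1}$, this completes the proof.
\end{proof}

\appendix
\section{}\label{app}

We prove the density estimates. The argument for (ii) is a lattice version of the one in \cite{CC}, with Lemma \ref{glue} in place of truncation.

\begin{proof}[Proof of Lemma \ref{density}]
Write $B_i:=B_i(z)$ and $\phi(i):=\cM(u,B_i)$. Note that $\partial B_i=B_{i+1}\setminus B_{i-1}$ for $i\ge1$.

\emph{Step 1: Proof of (i).} The function $w:=[\bar u,u]_{B_i}$ belongs to $\cS(\bar u,O)$, and it equals $u$ outside $O\cap B_{i+1}$. Replacing $u$ by $w$ increases the sum in \eqref{X} by at most
\[
\sum_{y\in B_{i-1}}(-g_y)_++\lambda\,\#\partial B_i\le Ci^{n-1},
\]
in both cases (I) and (II). Almost minimality gives $\cE(u,B_{i+1})\le\cE(w,B_{i+1})+Ci^{n-1}$. By \eqref{comp} and \eqref{two},
\[
\phi(i+1)\le C\big(\phi(i+1)-\phi(i-1)\big)+Ci^{n-1}.
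\]
Thus $\phi(i-1)\le\theta\phi(i+1)+Ci^{n-1}$ for a constant $\theta<1$. Since $\phi(i)\le C(r^{n-1}+i^{n-1})$, we can iterate this inequality indefinitely. We find $\phi(k)\le C\sum_{j\ge0}\theta^j(k+1+2j)^{n-1}\le Ck^{n-1}$.

\emph{Step 2: Proof of (ii).} Suppose that $\phi(k)\ge A$ and $\phi(3k)<k^{n-1}/A$, with $A\geq1$ large. By \eqref{peierls} and the relative isoperimetric inequality, one of the two phases occupies at most $C\phi(3k)^{\frac n{n-1}}\le\frac12\#B_k$ cells of $B_{3k}$. We assume that this phase is $-1$, the other case being identical. Let $N(i):=\#\{y\in B_i:s_y(u)=-1\}$ and $\psi:=\phi+N$. For $k\le i\le3k$ the isoperimetric inequality in $B_i$ gives
\begin{equation}\label{iso}
N(i)\le C\phi(i)^{\frac n{n-1}}\le CA^{-\frac1{n-1}}k\,\phi(i),\qquad\psi(i)\le C\phi(i)^{\frac n{n-1}}.
\end{equation}
For $k<i<3k$ the function $[1,u]_{B_i}$ is admissible. Comparing $u$ with it and using \eqref{comp} and \eqref{two}, we obtain
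\[
\phi(i+1)\le C\big(\psi(i+1)-\psi(i-1)\big)+C\lambda N(i+1)+C .
\]
Since $\lambda k\le L$ and $\phi(i+1)\ge A$, by \eqref{iso} the last two terms can be absorbed on the left if $A=A(L)$ is large. Using \eqref{iso} again,
\[
\psi(i+1)^{\frac{n-1}n}\le C\big(\psi(i+1)-\psi(i-1)\big).
\]
By concavity, $\psi(i+1)^{1/n}-\psi(i-1)^{1/n}\ge c$. We sum over $i=k+1,k+3,\dots,3k-1$ and get $\psi(3k)\ge ck^n$. Hence $\phi(3k)\ge ck^{n-1}$, with $c$ independent of $A$. This is a contradiction for large $A$.
\end{proof}

\end{document}
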